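# A short proof of the Gallai–Edmonds theorem for roots of the matching polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ku and Chen extended the Stability Lemma and Gallai's Lemma from maximum matchings to arbitrary roots of the matching polynomial. We give a short, self-contained proof of both results from the vertex recurrence. The main point is that a counterexample to stability, after a generic change of one vertex weight, would contain a neutral vertex adjacent to an essential one. The proof uses no path trees, Christoffel–Darboux identity or edge operations. It also gives the weighted theorem of Ku and Wong and Spier's refinement of the Stability Lemma.

## 1. Introduction

### The theorems

All graphs are finite and simple. Each vertex $v$ has a real weight $a_v$, and each edge $e$ has a weight $b_e>0$. Subgraphs inherit their weights. The *matching polynomial* is

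$$
\mu(G)=\sum_{M}(-1)^{|M|}\prod_{e\in M}b_e\prod_{v\notin V(M)}(x+a_v),
$$

where $M$ runs over the matchings of $G$ and $V(M)$ is the set of vertices covered by $M$. This is a monic real polynomial in $x$, and $\mu(\emptyset)=1$. The ordinary matching polynomial is the case $a\equiv0$, $b\equiv1$.

All roots of $\mu(G)$ are real (Lemma 3). Fix a real number $\theta$, and let $m(G)\ge0$ be its multiplicity as a root of $\mu(G)$. Following Godsil [2], call a vertex $v$

- *essential* in $G$ if $m(G-v)<m(G)$,
- *neutral* in $G$ if $m(G-v)=m(G)$,
- *positive* in $G$ if $m(G-v)>m(G)$.

These are the three *types*. A vertex is *special* if it is not essential but has an essential neighbour.

**Theorem 1 (Stability Lemma).** *If $u$ is special in $G$, then $m(G-u)=m(G)+1$, and every vertex $v\ne u$ has the same type in $G-u$ as in $G$.*

**Theorem 2 (Gallai's Lemma).** *If $G$ is nonempty and connected and all its vertices are essential, then $m(G)=1$.*

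Connectedness is left implicit in the 2008 preprint of [5], but it is necessary: consider two disjoint unweighted edges and $\theta=1$.

### Previous proofs

For unweighted graphs and $\theta=0$, the number $m(G)$ counts the vertices missed by a maximum matching. The theorems are then the two halves of the classical Gallai–Edmonds structure theorem [7, §3.2].

Ku and Chen [5] proved both theorems for all roots in the unweighted case. They start from Godsil's results on vertex deletion and essential paths [2], and prove eight lemmas on adding and deleting edges. They then induct on the degree of the special vertex, with a long base case. Ku and Wong [6] extended the theorems to weighted graphs. Bencs and Mészáros [1] used spectral measures of path trees to obtain versions for infinite graphs of bounded degree, which we do not treat.

The simplest earlier proof I know is Spier's [8]. It works with the branched continued fractions $\alpha_v(G)=\mu(G)/\mu(G-v)$. A main tool is the contraction formula

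$$
\alpha_u(G)=\alpha_u(G-v)+\frac{\lambda_{u\sim v}}{\alpha_v(G-u)},
$$

in which $-\lambda_{u\sim v}$ is a sum of squares of rational functions, indexed by the $u$–$v$ paths. This formula comes from the Christoffel–Darboux identity of Heilmann and Lieb [3]. Spier also sharpens Theorem 1: deleting a special vertex preserves the value of each remaining $\alpha_v$ at $\theta$.

### What is new

The contribution is the proof. It shows that no formula relating two vertices through the paths between them is needed. In particular, there is no $\lambda_{u\sim v}$ whose zeros and poles must be analysed. Two short arguments take the place of this theory.

1. A single symmetric statement, Lemma 4, covers the deletion of both positive and essential vertices. Its two directions are known ([2, Theorem 4.2] and [5, §2]). We obtain both from the bound $|m(G)-m(G-u)|\le1$, applied after changing one weight.
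2. A generic change of one weight reduces the remaining case of Theorem 1 to the fact that special vertices are positive. This is the case for which Ku and Chen need their edge lemmas and their induction.

The deduction of Theorem 2 follows the idea in [5], but deletes only one special vertex and does not use the decomposition. The root $\theta=0$ needs no separate treatment.

Lemmas 3 and 5 are due to Heilmann and Lieb [3] and Godsil [2]; see [6, 8] for the weighted forms. We prove them in full, so the argument relies on no cited result. Changing a vertex weight is not itself a new device. It is standard for diagonal entries of Hermitian matrices [4], and as I recall it is also used in [8], alongside the contraction formula.

## 2. The standard one-vertex facts

Sorting matchings by the edge, if any, that covers $u$ gives

$$
\mu(G)=(x+a_u)\,\mu(G-u)-\sum_{w\sim u}b_{uw}\,\mu(G-u-w). \tag{1}
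$$

**Lemma 3.** *All roots of $\mu(G)$ are real. Moreover:*

**(a)** *$|m(G)-m(G-u)|\le1$ for every vertex $u$.*

**(b)** *A vertex $u$ is positive in $G$ if and only if some neighbour of $u$ is essential in $G-u$.*

**(c)** *If $m(G)>0$, then $G$ has an essential vertex.*

*Proof.* Put $g_{G,u}=\mu(G-u)/\mu(G)$. By (1),

$$
\frac1{g_{G,u}}=x+a_u-\sum_{w\sim u}b_{uw}\,g_{G-u,w}. \tag{2}
$$

Let $\operatorname{Im}z>0$. We claim that $\mu(G)(z)\neq0$ and that $\operatorname{Im}\bigl(1/g_{G,u}(z)\bigr)\ge\operatorname{Im}z$ for every $u$. This is trivial for the empty graph. By induction on the number of vertices, $\mu(G-u)(z)\ne0$ and each $g_{G-u,w}(z)$ has negative imaginary part. So (2) gives the inequality, and hence $\mu(G)(z)\ne0$. Since $\mu(G)$ has real coefficients, its roots are real.

For $y>0$, the claim gives

$$
|g_{G,u}(\theta+iy)|\le 1/y
\qquad\text{and}\qquad
\operatorname{Im}g_{G,u}(\theta+iy)<0 .
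$$

So if the real rational function $g_{G,u}$ has a pole at $\theta$, the pole is simple and its residue is positive. The same holds for each $g_{G-u,w}$, so the poles on the right of (2) cannot cancel. Thus $1/g_{G,u}$ also has at most a simple pole at $\theta$, and it has one exactly when some $g_{G-u,w}$ with $w\sim u$ does. Since $g_{G,u}$ has order $m(G-u)-m(G)$ at $\theta$, this proves (a) and (b).

For (c), the product rule gives $\mu(G)'=\sum_u\mu(G-u)$. The left side has order exactly $m(G)-1$ at $\theta$, so some term on the right has order less than $m(G)$. ∎

## 3. Proof of the theorems

Given a vertex $v$ of a graph $H$ and a real number $t$, let $H^t$ be $H$ with $t$ added to the weight of $v$. This operation commutes with deleting any other vertex. By (1),

$$
\mu(H^t)=\mu(H)+t\,\mu(H-v). \tag{3}
$$

If $\mu(H)$ and $\mu(H-v)$ have different orders at $\theta$, their lowest terms in powers of $x-\theta$ cannot cancel in (3). If they have the same order, those terms cancel for exactly one real $t$. Therefore:

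**(R1)** $m(H^t)=\min\{m(H),\,m(H-v)\}$ for all but at most one real $t$.

**(R2)** $v$ is neutral in $H$ if and only if $m(H^t)>m(H)$ for some real $t$.

**Lemma 4.** *Suppose that one of the graphs $H,K$ is obtained from the other by deleting a vertex, and that $m(H)>m(K)$. If a common vertex $v$ is not essential in $H$, then it has the same type in $K$ as in $H$.*

*Proof.* If $v$ is positive in $H$, then Lemma 3(a) gives

$$
m(K-v)\ge m(H-v)-1\ge m(H)>m(K),
$$

so $v$ is positive in $K$. If $v$ is neutral in $H$, use (R2) to choose $t$ with $m(H^t)>m(H)$. Then Lemma 3(a) gives

$$
m(K^t)\ge m(H^t)-1\ge m(H)>m(K), \tag{4}
$$

so $v$ is neutral in $K$ by (R2). ∎

**Lemma 5.** *Every special vertex is positive.*

*Proof.* Otherwise some graph $G$ has a neutral vertex $u$ with an essential neighbour $w$. By Lemma 4 with $H=G$ and $K=G-w$, the vertex $u$ is neutral in $G-w$. Hence

$$
m(G-u-w)=m(G-w)<m(G)=m(G-u).
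$$

So $w$ is essential in $G-u$. By Lemma 3(b), $u$ is positive in $G$, a contradiction. ∎

**Proof of Theorem 1.** Put $k=m(G)$, and let $w$ be an essential neighbour of $u$. Lemmas 5 and 3(a) give $m(G-u)=k+1$. By Lemma 4 with $H=G-u$ and $K=G$, every non-essential vertex of $G-u$ has the same type in $G$.

It remains to show that an essential vertex $v$ of $G-u$ is essential in $G$. Suppose it is not. Then $v\ne w$, $m(G-v)\ge k$ and $m(G-u-v)=k$. Add $t$ to the weight of $v$. By (R1), for all but at most three real values of $t$,

$$
m(G^t)=k,\qquad m(G^t-u)=k,\qquad m(G^t-w)\le m(G-w)<k .
$$

Thus in $G^t$ the vertex $u$ is neutral and its neighbour $w$ is essential. This contradicts Lemma 5. ∎

**Proof of Theorem 2.** Put $k=m(G)$. Since $G$ has an essential vertex, $k\ge1$. Suppose that $k\ge2$. Fix a vertex $v$, and let $D$ be the set of essential vertices of $G-v$. As $m(G-v)=k-1>0$, Lemma 3(c) shows that $D\neq\emptyset$. As $v$ is not positive in $G$, Lemma 3(b) shows that $v$ has no neighbour in $D$.

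Since $G$ is connected and $v\notin D$, some vertex $u\notin D$ has a neighbour in $D$. Then $u\ne v$, so $u$ is special in $G-v$. By Theorem 1, $m(G-u-v)=k$ and the set of essential vertices of $G-u-v$ is again $D$. But $m(G-u)=k-1$, so $v$ is positive in $G-u$. By Lemma 3(b), $v$ has a neighbour in $D$, a contradiction. ∎

## 4. Consequences

For completeness we derive the structure theorem, its best-known application, and Spier's refinement.

**Corollary 6 (structure theorem [5, 6]).** *Let $D$, $A$ and $C$ be the sets of essential, special and remaining vertices of $G$. Every component $Q$ of $G[D]$ has $m(Q)=1$, and all its vertices are essential in $Q$. Moreover, $m(G[C])=0$ and*

$$
m(G)=c(G[D])-|A|,
$$

*where $c$ denotes the number of components.*

*Proof.* By Theorem 1, deleting a vertex of $A$ raises $m$ by one and preserves the set of essential vertices, so the other vertices of $A$ stay special. Hence $m(G-A)=m(G)+|A|$, and $D$ is the set of essential vertices of $G-A$.

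The graph $G-A$ is the disjoint union of $G[D]$ and $G[C]$. Since $\mu$ is multiplicative over disjoint unions, $m$ is additive, and the type of a vertex can be computed within its component. Now apply Theorem 2 to the components of $G[D]$, and Lemma 3(c) to $G[C]$. ∎

**Corollary 7 ([5]).** *The ordinary matching polynomial of a connected vertex-transitive graph has only simple roots.*

*Proof.* For each root, some vertex is essential by Lemma 3(c). By symmetry all vertices are essential, so Theorem 2 applies. ∎

**Corollary 8 (Spier [8]).** *If $u$ is special in $G$ and $v\ne u$, then the rational functions $\alpha_v(G)$ and $\alpha_v(G-u)$ take the same value in $\mathbb R\cup\{\infty\}$ at $\theta$.*

*Proof.* By Theorem 1, $v$ has the same type in both graphs. If it is essential, both values are $0$. If it is positive, both are $\infty$. If $v$ is neutral in a graph $H$, then (3) shows that $-\alpha_v(H)(\theta)$ is the unique $t$ with $m(H^t)>m(H)$. By (4), the $t$ that works for $H=G-u$ also works for $K=G$. ∎

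## References

[1] F. Bencs and A. Mészáros, *Atoms of the matching measure*, Electron. J. Probab. 27 (2022). arXiv:2005.12107.

[2] C. D. Godsil, *Algebraic matching theory*, Electron. J. Combin. 2 (1995), R8.

[3] O. J. Heilmann and E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972), 190–232.

[4] C. R. Johnson, A. Leal-Duarte and C. M. Saiago, *The change in eigenvalue multiplicity associated with perturbation of a diagonal entry*, Linear Multilinear Algebra 60 (2012).

[5] C. Y. Ku and W. Chen, *An analogue of the Gallai–Edmonds structure theorem for non-zero roots of the matching polynomial*, J. Combin. Theory Ser. B 100 (2010), 119–127. arXiv:0806.4619.

[6] C. Y. Ku and K. B. Wong, *Gallai–Edmonds structure theorem for weighted matching polynomial*, Linear Algebra Appl. 439 (2013), 3387–3411. arXiv:1006.1028.

[7] L. Lovász and M. D. Plummer, *Matching Theory*, North-Holland, 1986.

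[8] T. J. Spier, *A refined Gallai–Edmonds structure theorem for weighted matching polynomials*, Discrete Math. 346 (2023). arXiv:2006.15215.
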